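\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\id}{{\mathrm{id}}}

\title[$\D$-absorption for Rokhlin inclusions]
{A short proof of $\D$-absorption for inclusions of $C^*$-algebras with the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\colon A\to P$ be a conditional expectation between separable unital C*-algebras, with finite Watatani index and the Rokhlin property, and let $\D$ be strongly self-absorbing. A theorem of Osaka and Teruya says that $P$ absorbs $\D$ whenever $A$ does. We prove it without the basic construction, the Jones projection or the dual expectation. The point is that $(\Index E)E-\id$ is a positive map which sends a Rokhlin projection $e$ to $1-e$. This forces $(\Index E)E$ to be multiplicative on the corner of $e$. Two known consequences follow quickly:
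\begin{enumerate}
\item $\D$-absorption passes to fixed point algebras and crossed products of Rokhlin actions of finite groups.
\item If $A\cong\D$, then $P\cong\D$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Following Toms and Winter \cite{TW}, one calls a separable unital C*-algebra $\D\not\cong\C$ \emph{strongly self-absorbing} when the embedding $d\mapsto d\otimes 1$ is approximately unitarily equivalent to an isomorphism of $\D$ onto $\D\otimes\D$. Examples include $\mathcal O_2$, $\mathcal O_\infty$, the Jiang--Su algebra $\mathcal Z$ and the universal UHF algebra $\mathcal U_\infty$. An algebra $A$ with $A\otimes\D\cong A$ is \emph{$\D$-absorbing}. Absorption of $\mathcal Z$ or $\mathcal O_\infty$ is a basic hypothesis in the classification of nuclear C*-algebras \cite{Ro}, so one wants to know which constructions preserve it.

Hirshberg and Winter \cite{HW} showed that crossed products by Rokhlin actions of finite groups do. Kodaka, Osaka and Teruya \cite{KOT} extended the Rokhlin property to conditional expectations $E\colon A\to P$ of finite index, and Osaka and Teruya \cite[Theorem~3.3]{OT} proved that $\D$-absorption then passes from $A$ to $P$.

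Their proof has two steps. The first produces a *-homomorphism $A\to P^\infty$, $x\mapsto(\Index E)E^\infty(xe)$, from a Rokhlin projection $e$. It takes place in the sequence algebra of the basic construction, where faithfulness of the dual expectation gives the relation $ee_Pe=(\Index E)^{-1}e$ for the Jones projection $e_P$. The second step transports a central copy of $\D$, using nuclearity, the Choi--Effros lifting theorem and an approximation lemma from \cite{HW}. Barlak and Szab\'o \cite[Theorems~2.9 and~4.16]{BS} replaced the second step by a general permanence theorem for sequentially split *-homomorphisms. Later versions of the first step, for $\sigma$-unital algebras \cite{OT2} and for the weak tracial Rokhlin property \cite{LO}, still go through $e_P$ and the dual expectation.

In this paper the first step is reduced to one inequality. By the Pimsner--Popa inequality, $T=(\Index E)E^\infty$ dominates the identity map. Since $T(e)=1$,
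\[
0\le x\le e\quad\Longrightarrow\quad 0\le T(x)-x\le 1-e .
\]
In Section~2 we deduce that $T$ is a *-homomorphism on $eA^\infty e$. In Section~3 we move a central copy of $\D$ into this corner by passing to a subsequence, and the theorem follows. Apart from the facts needed to define the index, the only result quoted in the proof is the central sequence criterion for $\D$-absorption, which \cite{OT} also quotes. Section~4, which is not needed for the main theorem, treats the case $A=\D$.

The map $T$ and the identity $T(x)e=x$ on the corner are due to \cite{KOT}, and the identity is a C*-version of the pull-down lemma of Pimsner and Popa \cite{PP}. Passing to a subsequence is a standard reindexing device. Our contribution is to obtain the identity from order alone. The nearest argument we know is that of Lee and Osaka \cite[Proposition~3.1]{LO}. They use a Pimsner--Popa estimate to get $T(e)e=e$ when $T(e)$ is a projection, and then continue with the Jones projection.

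\section{The Rokhlin property}

All inclusions $P\subset A$ have a common unit. We write $A^\infty=\ell^\infty(\N,A)/c_0(\N,A)$. It contains $P^\infty$, and it contains $A$ as the constant sequences. A bounded linear map $E$ on $A$ induces a map $E^\infty$ on $A^\infty$, acting term by term.

A conditional expectation $E\colon A\to P$ has \emph{finite index} if there are $u_1,\dots,u_m\in A$ with
\begin{equation}\label{eq:basis}
x=\sum_i u_iE(u_i^*x)=\sum_i E(xu_i)u_i^*\qquad(x\in A).
\end{equation}
In that case $\Index E=\sum_iu_iu_i^*$ is a positive invertible central element of $A$, independent of the choice of the $u_i$. See \cite{Wa}, in particular Proposition~1.2.8 and Lemma~2.1.6.

\begin{dfn}[\cite{KOT}]\label{dfn:Rokhlin}
Suppose that $E$ has finite index. A \emph{Rokhlin projection} for $E$ is a projection $e\in A'\cap A^\infty$ such that $E^\infty(e)=(\Index E)^{-1}$ and $x\mapsto xe$ is injective on $A$. If one exists, $E$ has the \emph{Rokhlin property}.
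\end{dfn}

The next lemma lists all that we shall use about $E$. The inequality in it is that of Pimsner and Popa \cite{PP,Wa}. We include a proof because the exact constant matters.

\begin{lem}\label{lem:PP}
Let $e$ be a Rokhlin projection for $E$ and put $T=(\Index E)E^\infty$. Then:
\begin{enumerate}
\item[(R1)] $T$ is a linear $P^\infty$-bimodule map from $A^\infty$ to $P^\infty$;
\item[(R2)] $T(x)\ge x$ for every positive $x\in A^\infty$;
\item[(R3)] $e$ is a projection in $A'\cap A^\infty$ and $T(e)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda=\Index E$. It is central in $A^\infty$, and it lies in $P^\infty$ because its inverse $E^\infty(e)$ does. This gives (R1), and (R3) holds by definition.

For $x\in A^\infty$ put $r_i=\Lambda E^\infty(u_i^*x)-u_i^*x$. Formula \eqref{eq:basis} holds for $E^\infty$ too, term by term, so
\[
\sum_i r_i^*r_i
=\Lambda^2E^\infty(x^*x)-\Lambda x^*x-\Lambda x^*x+\Lambda x^*x
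=\Lambda\bigl(T(x^*x)-x^*x\bigr).
\]
Multiplying by the positive central element $\Lambda^{-1}$ gives (R2).
\end{proof}

Here is the observation on which the paper rests.

\begin{lem}\label{lem:key}
If $T$ and $e$ satisfy (R1)--(R3), then $T$ restricts to a unital *-homomorphism $eA^\infty e\to P^\infty$.
\end{lem}

\begin{proof}
Let $0\le x\le e$. Applying the positive map $T-\id$ gives
\[
0\le T(x)-x\le 1-e .
\]
A positive element below $1-e$ annihilates $e$, so $T(x)e=xe=x$. By linearity, $T(x)e=x$ for all $x\in eA^\infty e$. For $x,y\in eA^\infty e$, (R1) now gives
\[
T(x)T(y)=T\bigl(T(x)y\bigr)=T\bigl(T(x)ey\bigr)=T(xy).
\]
Finally, $T(e)=1$, and $T$ preserves adjoints because it is positive.
\end{proof}

\section{The Rokhlin property and $\D$-absorption}

From now on $\D$ is a strongly self-absorbing C*-algebra. We quote the usual criterion in its unital form.

\begin{thm}[{\cite[Theorem~7.2.2]{Ro}, \cite[Theorem~2.2]{TW}}]\label{thm:criterion}
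For a separable unital C*-algebra $A$, one has $A\otimes\D\cong A$ exactly when there is a unital *-homomorphism $\D\to A'\cap A^\infty$.
\end{thm}

\begin{thm}[{\cite[Theorem~3.3]{OT}}]\label{thm:main}
Let $A$ be a separable unital $\D$-absorbing C*-algebra and $P\subset A$ a unital C*-subalgebra. If some conditional expectation of $A$ onto $P$ has finite index and the Rokhlin property, then $P$ is $\D$-absorbing.
\end{thm}

\begin{proof}
Take $T$ and $e$ from Lemma~\ref{lem:PP}, and a unital *-homomorphism $\phi\colon\D\to A'\cap A^\infty$ from Theorem~\ref{thm:criterion}.

We may assume that $\phi(\D)$ commutes with $e$. Indeed, let $(d_j)$ be a dense sequence in $\D$, let $(x_{j,k})_k$ represent $\phi(d_j)$, and let $(e_n)_n$ represent $e$. Each $e_n$ lies in $A$ and so commutes with $\phi(\D)$. Hence there are $k_1<k_2<\cdots$ with
\[
\|[x_{j,k_n},e_n]\|<1/n\qquad(j\le n).
\]
The map $(a_n)_n\mapsto(a_{k_n})_n$ induces a unital *-endomorphism $\sigma$ of $A^\infty$ which fixes $A$ pointwise. The range of $\sigma\circ\phi$ therefore commutes with both $A$ and $e$, and we replace $\phi$ by $\sigma\circ\phi$.

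Now $d\mapsto\phi(d)e$ is a unital *-homomorphism into $eA^\infty e$. By Lemma~\ref{lem:key},
\[
\psi(d)=T(\phi(d)e)
\]
defines a unital *-homomorphism $\psi\colon\D\to P^\infty$. Since $\phi(d)e$ commutes with $P$ and $T$ is a bimodule map, $\psi(d)$ commutes with $P$. Theorem~\ref{thm:criterion}, applied to the separable algebra $P$, finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:general}
The expectation entered only through (R1)--(R3). Thus Theorem~\ref{thm:main} holds for every inclusion admitting such a pair $(T,e)$. In particular, the injectivity required in Definition~\ref{dfn:Rokhlin} is not needed.
\end{rmk}

An action $\alpha$ of a finite group $G$ on a unital C*-algebra $A$ has the \emph{Rokhlin property} \cite{Iz} when $A'\cap A^\infty$ contains projections $e_g$ $(g\in G)$ with sum $1$ such that $\alpha_g^\infty(e_h)=e_{gh}$. Remark~\ref{rmk:general} lets us treat such actions without any index theory.

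\begin{cor}[\cite{HW,OT}]\label{cor:group}
Let a finite group $G$ act by $\alpha$, with the Rokhlin property, on a separable unital $\D$-absorbing C*-algebra $A$. Then $A\rtimes_\alpha G$ and the fixed point algebra $A^H$ of every subgroup $H$ are $\D$-absorbing.
\end{cor}

\begin{proof}
Let $S$ be a set of representatives of the cosets $Hg$. Then $T=\sum_{h\in H}\alpha_h^\infty$ and $e=\sum_{s\in S}e_s$ satisfy (R1)--(R3) for $A^H\subset A$, so $A^H$ is $\D$-absorbing.

The regular representation identifies $A\rtimes_\alpha G$ with the fixed point algebra of $\alpha\otimes\operatorname{Ad}\rho$ on $A\otimes M_{|G|}$, where $\rho$ is the right regular representation of $G$. This action has Rokhlin projections $e_g\otimes1$, so the first part applies to it.
\end{proof}

\section{The Rokhlin property and strong self-absorption}

A unital C*-algebra $B$ has \emph{approximately inner half flip} when $b\mapsto b\otimes1$ and $b\mapsto1\otimes b$ are approximately unitarily equivalent as maps into the minimal tensor product $B\otimes B$. The algebra $\D$ has this property, is nuclear, and is isomorphic to $\D^{\otimes\infty}$ \cite[Section~1]{TW}. We also need the more general form of one direction of Theorem~\ref{thm:criterion}.

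\begin{thm}[{\cite[Theorem~7.2.2]{Ro}}]\label{thm:flip}
Let $A$ and $B$ be separable unital C*-algebras, and let $B$ have approximately inner half flip. If there are unital embeddings $\iota_n\colon B\to A$ with $\|[\iota_n(b),a]\|\to0$ for all $a\in A$ and $b\in B$, then $A\cong A\otimes B$.
\end{thm}

The following statement is obtained in \cite[Section~4]{OT} for semiprojective $\D$, and the general case is covered by the permanence results of \cite{BS}. As in \cite{OT}, the proof transfers the half flip to $P$.

\begin{thm}\label{thm:ssa}
Suppose that $P\subset\D$ admits a pair $(T,e)$ satisfying (R1)--(R3), for instance one coming from a conditional expectation with the Rokhlin property. Then $P\cong\D$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key}, $\beta(x)=T(xe)$ is a unital *-homomorphism $\D\to P^\infty$, and $\beta(p)=pT(e)=p$ for $p\in P$. Compose $\beta$ with the two factor embeddings $P^\infty\to(P\otimes P)^\infty$. These have commuting ranges and $\D$ is nuclear, so we get a unital *-homomorphism
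\[
\gamma\colon\D\otimes\D\to(P\otimes P)^\infty,\qquad
\gamma(p\otimes q)=p\otimes q\quad(p,q\in P).
\]
Given a finite set $F\subset P$ and $\varepsilon>0$, choose a unitary $v\in\D\otimes\D$ with
\[
\|v(p\otimes1)v^*-1\otimes p\|<\varepsilon\qquad(p\in F).
\]
Represent $\gamma(v)$ by a sequence of unitaries $w_n\in P\otimes P$. For large $n$ the same inequalities hold with $w_n$ in place of $v$. Hence $P$ has approximately inner half flip.

Embedding $P$ in the $n$th factor of $\D^{\otimes\infty}\cong\D$ gives maps $\iota_n$ as in Theorem~\ref{thm:flip}, so $\D\cong\D\otimes P$. On the other hand, $\D\otimes P\cong P$ by Theorem~\ref{thm:main} and Remark~\ref{rmk:general}.
\end{proof}

\begin{cor}[\cite{Iz,OT}]
If a finite group $G$ acts on $\D$ by $\alpha$ with the Rokhlin property, then $\D^H\cong\D$ for every subgroup $H$. If moreover $\D$ is $\mathcal O_2$ or $\mathcal U_\infty$, then $\D\rtimes_\alpha G\cong\D$.
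\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ssa} to the two inclusions in the proof of Corollary~\ref{cor:group}. For the second one, note that $\D\otimes M_{|G|}\cong\D$ when $\D$ is $\mathcal O_2$ or $\mathcal U_\infty$.
\end{proof}

\end{document}
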